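# The transcendental base-point-free theorem for log canonical and semi-log canonical Kähler pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(X,B)$ be a compact Kähler log canonical or semi-log canonical pair and $\omega$ a Kähler class. We prove that if $K_X+B+\omega$ is nef, then it is the pull-back of a Kähler class under a holomorphic map. This gives the contraction theorem for such pairs in every dimension, with no assumption of $\mathbb Q$-factoriality or rational singularities. The proof adapts Fukuda's principle that semiampleness can be tested on the non-klt locus.

## 1. Introduction

A Bott–Chern $(1,1)$-class is *semiample* if it is the pull-back of a Kähler class under a holomorphic map. The transcendental base-point-free problem (see [FT, Conjecture 1.2] for manifolds) asks whether a nef class $K_X+B+\omega$ is semiample.

### Previous results

For divisor classes on projective varieties, the klt case is the Kawamata–Shokurov theorem. The log canonical (lc) case is due to Ambro and Fujino [Am, F1], and the semi-log canonical (slc) case to Fujino [F2].

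For transcendental classes, Das and Hacon [DH] treated projective klt pairs. The best known result is due to Hacon and Xie [HX, Theorem 1.4], who treated generalized klt Kähler pairs in all dimensions. Their theorem covers dlt pairs by perturbation. It does not cover lc pairs, since a variety with non-rational singularities carries no generalized klt structure. They raise the extension of their results to generalized lc pairs in [HX, §1.3].

Hacon and Xie also show that a Moishezon contraction of the non-klt subspace extends to $X$, under a rationality hypothesis on the class called NQC [HX, Theorem 1.6]. That statement produces a map. On lc spaces a map can exist although the class is not semiample (Example 7.1).

Hu and Liu [HL], assuming a result from a preprint of OpenAI, construct good minimal models of lc Kähler pairs. They pass to dlt models and do not construct extremal contractions of the lc space itself. We use neither work.

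### New results

A class is *log big* if it is big on each component of $X$ and on each lc centre. Kähler classes are nef and log big.

**Theorem A.** *Let $(X,B+\boldsymbol\beta)$ be a generalized lc pair on a normal compact Kähler variety. Let $\alpha\in H^{1,1}_{BC}(X)$ be nef, and assume that $\alpha-(K_X+B+\boldsymbol\beta_X)$ is nef and log big. Then there are a morphism $f:X\to Z$ with $f_*\mathcal O_X=\mathcal O_Z$ and a Kähler class $\gamma$ on $Z$ such that $\alpha=f^*\gamma$.*

**Theorem B.** *The same conclusion holds if $(X,B)$ is a compact Kähler slc pair with rational boundary, $\alpha$ is nef, and $\alpha-(K_X+B)$ is nef and log big.*

Both rest on the following criterion. It allows arbitrary singularities and has no NQC hypothesis.

**Theorem C.** *Let $(X,B+\boldsymbol\beta)$ be a generalized pair with big nef part on a normal compact Kähler variety. Assume that $\alpha=K_X+B+\boldsymbol\beta_X$ is nef. Then $\alpha$ is semiample if and only if its restriction to the subspace defined by the multiplier ideal is semiample.*

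**Corollary D.** *Consider an $n$-dimensional pair as in Theorem A or B, and let $\delta$ be $K_X+B+\boldsymbol\beta_X$ or $K_X+B$ respectively.*

1. *We have $\overline{NA}(X)=\overline{NA}(X)_{\delta\ge0}+\sum\mathbb R_{\ge0}[C_j]$ for countably many rational curves with $0<-\delta\cdot C_j\le 2n$.*
2. *Every $\delta$-negative face $F$ has a contraction $f:X\to Z$ onto a compact Kähler space. A curve is contracted exactly when its class lies in $F$. For ordinary pairs with rational boundary, $-(K_X+B)$ is $f$-ample.*
3. *If $(X,B)$ is lc with rational boundary and $f$ is small, then the flip exists and is a compact Kähler lc pair.*

Part (1) is a routine consequence of the klt cone theorem. Part (2) is the new statement, and (3) combines it with Fujino's flip theorem [F4]. We make no claim about termination.

### Method

Fukuda [Fk, Propositions 5 and 6] shows that a nef and abundant log canonical divisor is semiample once it is semiample on the non-klt locus. If that locus dominates the base of the associated fibration, semiampleness descends from it. Otherwise one extends from it by a cohomological argument.

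We follow this dichotomy, although our classes have no sections. Three further steps are needed.

- We construct the fibration by an $\alpha$-trivial minimal model program, as in [KMM, Bi]. The necessary rationality of $\alpha$ is deduced from the non-klt locus (§4). The extension through jumping numbers follows an idea of [HX].
- We determine the local structure of lc centres by an iteration modelled on Kawakita's [Ka] (§5).
- We glue both the contractions and the Bott–Chern classes along lc centres, in the spirit of Kollár [Ko] (§6).

We rely on the preprints [HX] and [HP]. The statements used are Theorems 3.1 and 3.2 below.

## 2. Semiample classes

Spaces are compact unless we work locally, and resolutions are projective. For a possibly non-reduced space $X$ put
$$\mathcal P_X=\mathcal O_X/\mathbb R,\qquad H(X)=H^1(X,\mathcal P_X).$$
If $X$ is reduced, then $\mathcal P_X$ is the sheaf of pluriharmonic functions and $H(X)=H^{1,1}_{BC}(X)$. There are natural maps $\operatorname{Pic}X\to H(X)\to H^2(X,\mathbb R)$.

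A class is *Kähler* if on $X_{\rm red}$ it has smooth strictly plurisubharmonic local potentials. This also defines semiampleness on non-reduced spaces. On a Kähler space, a *nef* class is a limit of Kähler classes, and $\overline{NA}(X)$ is the dual of the nef cone. A class on a variety is *big* if its pull-back to a resolution contains a Kähler current.

We use three standard facts.

- Spaces projective over Kähler spaces are Kähler, and finite pull-backs of Kähler classes are Kähler [Var, Vâ].
- Nefness can be tested after pull-back by a surjection of normal Kähler varieties [DHP, Lemma 2.38].
- A line bundle whose class is Kähler on every fibre of a morphism is relatively ample, by Grauert's criterion.

The next lemma is the gluing argument of Demailly and Păun.

**Lemma 2.1.** *A class $\gamma\in H(Z)$ that is big on every positive-dimensional subvariety is Kähler.*

*Proof.* We may assume $Z$ is reduced, and we use induction on its dimension. Let $\theta$ represent $\gamma$ and let $\mu:M\to Z$ be a resolution.

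Demailly's regularization gives a Kähler current $\mu^*\theta+dd^c\psi$ with analytic singularities. After adding small logarithmic poles, we may assume that its polar set is $\mu^{-1}(\Sigma)$, where $\Sigma$ is a nowhere dense analytic set outside which $\mu$ is an isomorphism.

By induction $\gamma|_\Sigma$ is Kähler. So $\theta+dd^c\varphi$ is Kähler near $\Sigma$ for some smooth $\varphi$ [DP, Proposition 3.3(i)]. For $C\gg0$, the regularized maximum of $\psi$ and $\varphi-C$ near $\Sigma$ glues with $\psi$ to give a Kähler form on $Z$. ∎

**Corollary 2.2.**

1. *A class whose pull-back under a finite surjection is Kähler is itself Kähler.*
2. *Let $\eta=\kappa+E$, with $\kappa$ Kähler and $E$ an effective $\mathbb R$-Cartier divisor. If $\eta$ is nef on each component of $E$, then $\eta$ is nef.*

*Proof.* For (1), generically finite push-forwards of Kähler currents are Kähler currents, so Lemma 2.1 applies. For (2), apply the lemma to $\eta+\varepsilon\kappa$. ∎

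A *contraction* is a morphism $h$ with $h_*\mathcal O=\mathcal O$.

**Lemma 2.3.** *Let $h:N\to N'$ be a morphism and $\alpha\in H(N')$.*

1. *If $h$ is a contraction, then $h_*\mathcal P_N=\mathcal P_{N'}$. Hence $0\to H(N')\to H(N)\to H^0(R^1h_*\mathcal P_N)$ is exact.*
2. *Suppose $h$ is a contraction and $h^*\alpha=g^*\gamma$, where $g:N\to Z$ and $\gamma$ is Kähler. Then $g=g'h$ for a morphism $g'$, and $\alpha=g'^*\gamma$.*
3. *If $h$ is a surjection of normal varieties and $h^*\alpha$ is semiample, then $\alpha$ is semiample.*

*Proof.* (1) We must show that $h_*\mathcal P_N\to R^1h_*\mathbb R$ is zero. On stalks it factors through $H^0(F,\mathcal P_F)\to H^1(F,\mathbb R)$, where $F$ is the reduced fibre. By the maximum principle, sections of $\mathcal P_F$ come from constants, so this map vanishes.

(2) On a reduced fibre of $h$, the pull-back of a Kähler form in $\gamma$ has a global plurisubharmonic potential, and hence vanishes. Thus $g$ is constant on the fibres of $h$. It factors through $h$ because $h_*\mathcal O_N=\mathcal O_{N'}$. Now use (1).

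By Stein factorization and (2), a semiample class is the pull-back of a Kähler class under a unique contraction. We call this *its contraction*.

(3) By (2) we may assume $h$ is finite. Passing to a Galois closure, we may assume $N'=N/G$. By uniqueness, the contraction $N\to Z$ of $h^*\alpha$ is $G$-equivariant, and its Kähler class is invariant.

Taking $G$-invariants is exact, so $H(Z/G)=H(Z)^G$ and $H(N')=H(N)^G$. Hence $\alpha$ is pulled back from a class on $Z/G$. That class is Kähler by Corollary 2.2. ∎

Part (3) is the analogue of [Fk, Lemma 2].

**Lemma 2.4.** *Let $N\subset N'$ be defined by a nilpotent ideal $I$, and let $\alpha\in H(N')$. Suppose that $\alpha|_N$ is semiample with contraction $g:N\to Z$, and that $R^1g_*I=0$ as a sheaf of abelian groups. Then $\alpha$ is semiample.*

*Proof.* Embed $Z$ locally in a polydisc. After shrinking, the coordinates lift to $g_*\mathcal O_{N'}$. They define a proper map from the corresponding open subset of $N'$ to the polydisc. Its Stein factorization shows that $Z'=(Z,g_*\mathcal O_{N'})$ is a complex space. It is a thickening of $Z$, and $N'\to Z'$ is a contraction.

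The sequence $0\to I\to\mathcal P_{N'}\to\mathcal P_N\to0$ shows that $R^1g_*\mathcal P_{N'}\to R^1g_*\mathcal P_N$ is injective. By Lemma 2.3(1), $\alpha$ comes from a class on $Z'$ that restricts to the given Kähler class on $Z$. ∎

We recall Fujiki's blowing-down theorem [Fj1, Theorem 2]. Let $G\subset V$ be an effective Cartier divisor and $g:G\to G'$ a proper surjection. Suppose that $\mathcal O_G(-G)$ is $g$-ample and $R^1g_*\mathcal O_G(-mG)=0$ for all $m>0$. Then $g$ extends to a proper modification of $V$ that is an isomorphism outside $G$.

**Lemma 2.5.** *Let $V$ be a normal variety and $\alpha=\kappa+cA$, with $\kappa$ Kähler, $c>0$, and $A$ an effective Cartier divisor. If $\alpha|_{kA}$ is semiample for all $k\geq1$, then $\alpha$ is semiample.*

*Proof.* The contractions of the classes $\alpha|_{kA}$ all have the same underlying continuous map $g$. On its fibres $-cA=\kappa$, so $\mathcal O_A(-A)$ is $g$-ample.

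Choose $k$ with $R^1g_*\mathcal O_A(-jA)=0$ for all $j\ge k$. Each $\mathcal O_{kA}(-mkA)$ is filtered by these sheaves, so Fujiki's theorem applies to $G=kA$. After Stein factorization we obtain a contraction $f:V\to Z$ whose nontrivial fibres are those of $g$.

Since $-A$ is $f$-ample, $R^1f_*\mathcal O_V(-jA)=0$ for $j\gg0$. Fix such a $j$. Along $A$ the sequence
$$0\to\mathcal O_V(-jA)\to\mathcal P_V\to\mathcal P_{jA}\to0$$
is exact. Hence the germ of $\alpha$ along every fibre is zero, and $\alpha=f^*\gamma$ for some $\gamma\in H(Z)$.

The map $\mathcal O_Z\to f_*\mathcal O_{jA}$ is also surjective. So the target of the contraction of $\alpha|_{jA}$ is a closed subspace of $Z$, and $\gamma$ is Kähler on it. On a subvariety of $V$ not contained in $A$, the class $\alpha$ is Kähler plus effective, and hence big. Lemma 2.1 shows that $\gamma$ is Kähler. ∎

## 3. Generalized pairs

A *generalized pair* on a normal Kähler variety $X$ consists of a resolution $\pi:Y\to X$, an $\mathbb R$-divisor $\Delta$ with simple normal crossing (snc) support, and a nef class $\beta$ on $Y$, such that
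$$B=\pi_*\Delta\ge0,\qquad K_Y+\Delta+\beta=\pi^*\delta\quad\text{for some }\delta\in H(X).$$
We call $\delta=K_X+B+\boldsymbol\beta_X$ the *adjoint class* and $\beta$ the *nef part*. We pass freely to higher log resolutions $M$, pulling back $K_Y+\Delta$ and $\beta$, and write $\Delta_M$ for the boundary there.

The pair is *gklt* if all coefficients of $\Delta$ are $<1$, and *glc* if they are $\le1$. The subspace $\operatorname{Nklt}(X)$ is defined by the ideal $\pi_*\mathcal O_Y(-\lfloor\Delta\rfloor)$. We may add the pull-back of a nef class on $X$ to $\beta$ without changing $\Delta$.

For a glc pair, a *stratum* is $Y$ or a component of an intersection of components of $\Delta^{=1}$. A *centre* is the image of a stratum. The *lc centres* are the centres other than $X$.

The pair is *gdlt* if it is glc and every lc centre meets a Zariski open set on which $(X,B)$ is snc and $\boldsymbol\beta$ descends. A variety is *strongly $\mathbb Q$-factorial* if every reflexive sheaf of rank one has an invertible reflexive power.

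**Theorem 3.1** (Hacon–Xie [HX, Theorems 1.3–1.5, Corollary 1.8, §2.7]). *In (1)–(3), let $D$ be the adjoint class of a gklt pair on an $n$-dimensional compact Kähler variety $X$.*

1. *We have $\overline{NA}(X)=\overline{NA}(X)_{D\ge0}+\sum\mathbb R_{\ge0}[C_j]$ for countably many rational curves with $0<-D\cdot C_j\le2n$. The sum is finite if the nef part is big.*
2. *If the nef part is big and $D$ is nef, then $D$ is semiample.*
3. *Suppose the nef part is big and $X$ is strongly $\mathbb Q$-factorial. Then a finite sequence of $D$-negative divisorial contractions and flips, through strongly $\mathbb Q$-factorial Kähler gklt pairs, reaches a nef adjoint class or a Mori fibre space.*
4. *Every compact Kähler glc pair has a projective crepant modification that is gdlt and strongly $\mathbb Q$-factorial.*

Each extremal contraction in (3) is the contraction of a nef class $\theta$ that supports the ray and for which $\theta-D$ is Kähler.

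**Theorem 3.2** (Hacon–Păun [HP, Theorem 0.3 and §1.1]). *Let $h:T\to W$ be a projective contraction of normal compact Kähler varieties. Suppose $T$ carries a glc pair with adjoint class $h^*\delta$. Then $W$ carries a glc pair with adjoint class $\delta$, whose boundary on every model is the discriminant.*

The coefficient of a prime divisor in the discriminant is one minus the lc threshold of its pull-back over its general point. Every vertical divisor over $T$ dominates a divisor on some model of $W$. Hence the lc centres of $W$ are exactly the images of the lc centres of $T$ that do not dominate $W$.

**Remark 3.3** (perturbation). If $\beta$ is big, then on a high enough log resolution $\beta=\kappa+E$, with $\kappa$ Kähler and $E\ge0$. Replace $(\Delta,\beta)$ by $(\Delta+\varepsilon E,\beta-\varepsilon E)$. This makes the nef part Kähler and preserves both $\delta$ and $\lfloor\Delta\rfloor$. We may then increase the coefficients of $\Delta$ slightly further, to make them rational or generic.

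**Lemma 3.4.** *Let $q:M\to Z$ be a morphism from a compact Kähler manifold. Let $L$ be a line bundle with*
$$c_1(L)=K_M+\Gamma+\beta+q^*\gamma,$$
*where $\Gamma$ is snc with coefficients in $[0,1)$, $\beta$ is nef and big, and $\gamma\in H(Z)$. Then $R^iq_*L=0$ for $i>0$. If $\beta$ is Kähler, then $q$ is projective.*

*Proof.* If $\beta$ is Kähler, we may take $\Gamma$ rational. Then $L-K_M-\Gamma$ is $q$-ample, and relative Kawamata–Viehweg vanishing applies [Na, Theorem 3.7].

In general, take $\mu:M'\to M$ as in Remark 3.3, and write $K_{M'}+\Gamma'=\mu^*(K_M+\Gamma)$. The first case applies to $L'=\mu^*L-\lfloor\Gamma'\rfloor$, for both $\mu$ and $q\mu$. Since $\mu_*L'=L$, the Leray spectral sequence gives the result. ∎

The next lemma is the diagram in Case 1 of [Fk, Proposition 5]; compare [HX, Lemma 2.4].

**Lemma 3.5.** *Consider a generalized pair on $X$ with big nef part, whose adjoint class is pulled back by a morphism $f:X\to Z$. Put $q=f\pi$ and $N_Y=\lfloor\Delta\rfloor^{\ge0}$. Then the following sequence is exact:*
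$$0\to q_*\mathcal O_Y(-\lfloor\Delta\rfloor)\to f_*\mathcal O_X\to q_*\mathcal O_{N_Y}\to0 .$$

*Proof.* Write $-\lfloor\Delta\rfloor=Q-N_Y$. The divisor $Q$ is effective and $\pi$-exceptional, and it shares no component with $N_Y$. By Lemma 3.4, the map
$$f_*\mathcal O_X=q_*\mathcal O_Y(Q)\to q_*\mathcal O_{N_Y}(Q)$$
is surjective, with the stated kernel. It factors through the injection $q_*\mathcal O_{N_Y}\to q_*\mathcal O_{N_Y}(Q)$. ∎

**Lemma 3.6.** *Let $\phi:X\to V$ be a contraction. Suppose $X$ carries a gklt pair with big nef part whose adjoint class is pulled back from $V$. Then:*

1. *The map $\phi$ is locally projective, and every curve in $V$ is the image of a curve in $X$.*
2. *An element of $\operatorname{Pic}X$, $H^2(X,\mathbb Z)$ or $H(X)$ that has degree zero on all contracted curves is pulled back from $V$.*

*Proof.* Take $\beta$ Kähler and $\Delta$ rational. Then $-(K_Y+\Delta)$ is ample over $V$, so curves lift to $Y$. Lemma 3.4, applied to $-\lfloor\Delta\rfloor$ over $X$ and over $V$, gives $R^i\phi_*\mathcal O_X=0$ for $i>0$. Therefore
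$$R^1\phi_*\mathbb Z=0,\qquad R^1\phi_*\mathcal O_X^*\cong R^2\phi_*\mathbb Z,\qquad R^1\phi_*\mathcal P_X\cong R^2\phi_*\mathbb R .$$
Thus near a fibre, a Kähler class is a real combination of classes of line bundles. Rational approximation gives a relatively ample line bundle $H$ there. This proves (1).

Locally over $V$, choose a general effective $G\sim_{\mathbb Q}-(K_Y+\Delta)-\varepsilon\pi^*H$. Then $(X,\pi_*(\Delta+G))$ is klt, with log canonical class $-\varepsilon H$. Let $L$ be a relatively numerically trivial line bundle. By the relative base-point-free theorem [Na, F3], all large powers of $L$ are relatively generated near a given fibre. They are therefore trivial there, and so is $L$.

This proves (2) for line bundles. It also shows that an integral class as in (2) vanishes in $H^0(R^2\phi_*\mathbb Z)$, so it descends. Finally, the image in $H^2(X,\mathbb R)$ of a class in $H(X)$ as in (2) is a real combination of such integral classes. So the class vanishes in $H^0(R^1\phi_*\mathcal P_X)$ and descends. ∎

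The lemma applies to the extremal contractions in Theorem 3.1(3), after adding $\theta-D$ to the nef part.

## 4. Proof of Theorem C

For a real cohomology class $\alpha$, let $U(\alpha)$ be the smallest subspace defined over $\mathbb Q$ that contains it. For any morphism $h$ we have $U(h^*\alpha)=h^*U(\alpha)$.

Call a $(1,1)$-class $\alpha$ on a Kähler manifold *rationally nef* if $\alpha+u^{1,1}$ is nef for all sufficiently small $u\in U(\alpha)$. This property is preserved by pull-back and can be tested after a surjective pull-back. On a singular variety we define it on a resolution.

**Lemma 4.1.** *Semiample classes on Kähler varieties are rationally nef.*

*Proof.* It suffices to treat $\alpha=\mu^*\gamma$, where $\gamma$ is Kähler on a variety $Z$ and $\mu$ is a resolution. We use induction on $\dim Z$.

Choose $\mu$ so that $\alpha=\kappa+E$, with $\kappa$ Kähler and $E$ effective and snc. Each component of $E$ has image of smaller dimension, so $\alpha$ is rationally nef on it. For small $u\in U(\alpha)$, Corollary 2.2(2) now applies to $(\kappa+u^{1,1})+E$. ∎

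In the next two lemmas, $Y$ is a strongly $\mathbb Q$-factorial Kähler variety of dimension $n$. It carries a gklt pair with boundary $\Gamma$, big nef part and adjoint class $D$.

**Lemma 4.2.** *Let $P\geq0$ be a divisor such that $\alpha=D+P$ is nef and is semiample on each component of $P$. Then $\alpha$ is rationally nef.*

*Proof.* Let $r:M\to Y$ be a resolution and let $u\in U(\alpha)\subset H^2(Y,\mathbb R)$. The class $(r^*u)^{1,1}$ has degree zero on $r$-contracted curves. Since gklt singularities are rational, it equals $r^*\tilde u$ for a unique $\tilde u\in H(Y)$ [HöP, Lemma 3.3]. We must show that $\eta=\alpha+\tilde u$ is nef for small $u$.

By Remark 3.3, for a small Kähler class $\omega$, the class $D-\omega$ is still adjoint to a gklt pair with big nef part. Let $C_1,\dots,C_k$ be the curves in its cone theorem. For small $u$ the following hold.

- The class $\omega+\tilde u$ is Kähler.
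- We have $\eta\cdot C_j\ge0$ for all $j$, because $\alpha\cdot C_j=0$ implies $U(\alpha)\cdot C_j=0$.
- The class $\eta$ is nef on each component of $P$, by Lemma 4.1.

Suppose $\eta$ is not nef. By Straszewicz's theorem, exposed rays are dense among extremal rays. So there is a ray $R=\theta^\perp\cap\overline{NA}(Y)$, with $\theta$ nef, such that $\eta\cdot R<0$. No $C_j$ spans $R$, and hence
$$0\le(D-\omega)\cdot R=\eta\cdot R-(\omega+\tilde u)\cdot R-P\cdot R .$$
Thus $P\cdot R<0$, and $\theta-sP+\varepsilon\eta$ is Kähler for $0<\varepsilon\ll s\ll1$. By Corollary 2.2(2), $\theta+\varepsilon\eta$ is nef. But it is negative on $R$, a contradiction. ∎

**Lemma 4.3.** *Let $\theta\in H(Y)$ be rationally nef. There are a finite sequence $Y\dashrightarrow Y'$ of $D$-negative divisorial contractions and flips, and a class $\theta'\in H(Y')$ with the same pull-back as $\theta$ to a common resolution, such that one of the following holds:*

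- *$D'+t\theta'$ is nef for some $t>0$;*
- *there is a $D'$-negative Mori fibre space $Y'\to V$, and $\theta'$ is pulled back from $V$.*

*Proof.* Choose rational points of $U(\theta)$ surrounding $\theta$. They give an expression $\theta=\sum r_jc_j$ in $H^2(Y,\mathbb R)$, where $r_j>0$ and each $c_j\in H^2(Y,\mathbb Z)$ is nonnegative on all curves. Choose $t$ with $tr_j>2n$ for all $j$, and run the program of Theorem 3.1(3) for $D+t\theta$.

Its first ray is $D$-negative, so it is spanned by a curve $C$ with $-D\cdot C\le2n$. Then $t\theta\cdot C<2n$, which forces $c_j\cdot C=0$ for all $j$.

By Lemma 3.6, $\theta$ and the integral classes $c_j$ descend under the contraction. In the flipping case we pull them back to the flip. Nefness of $\theta$ is preserved. Since curves lift, the relations $c_j\geq0$ and $\theta=\sum r_jc_j$ still hold on all curves. So the argument repeats at every step with the same $t$. ∎

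We record a consequence. Let $p:M\to Y$ and $r:M\to Y'$ be a common log resolution. Suppose $\alpha=D+G$ for a divisor $G$, and $p^*\alpha=r^*\alpha'$ for some $\alpha'\in H(Y')$. If $G'$ is the transform of $G$, then
$$\Gamma_M+p^*G=\Gamma'_M+r^*G',\qquad \alpha'=D'+G'. \tag{4.1}$$
Indeed, the difference of the two divisors is $r$-exceptional and has class $r^*(\alpha'-D'-G')$. It vanishes by the negativity lemma.

**Proof of Theorem C.** Only the "if" direction needs proof. On any log resolution $M$, the subspace $N_M=\lfloor\Delta_M\rfloor^{\ge0}$ maps into $\operatorname{Nklt}(X)$. Therefore
$$\text{the pull-back of }\alpha\text{ to }N_M\text{ is semiample.} \tag{4.2}$$

By Remark 3.3, we may assume that $\beta$ is Kähler and $\Delta$ is rational on $Y$. Write $\Delta=\Gamma+P-Q$, where the three divisors are effective without common components, $\lfloor\Gamma\rfloor=0$, and the coefficients of $P$ are at least $1$. Then $D=K_Y+\Gamma+\beta$ is the adjoint class of a gklt pair, and $\pi^*\alpha=D+P-Q$.

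*Step 1: removing $Q$.* Let $\omega_X$ be a Kähler class on $X$. By Lemma 4.1, we can apply Lemma 4.3 with $\theta=\pi^*\omega_X$. Call the resulting model $Y_1$. By Lemma 2.3(2), the bimeromorphic map $Y_1\dashrightarrow X$ is a morphism. So $\theta$-trivial curves do not cover $Y_1$, and the Mori fibre case does not occur.

Let $\alpha_1$ be the pull-back of $\alpha$ to $Y_1$. By (4.1), $\alpha_1=D_1+P_1-Q_1$. Thus $Q_1-P_1$ is nef over $X$, and its push-forward to $X$ is $\le0$. The negativity lemma gives $Q_1=0$.

The components of $P_1$ map into $\operatorname{Nklt}(X)$. By Lemma 4.2, $\alpha_1$ is rationally nef.

*Step 2: the fibration.* Apply Lemma 4.3 on $Y_1$ with $\theta=\alpha_1$. We obtain a model $Y_2$ with a nef class $\alpha_2=D_2+P_2$. By Lemma 2.3, it suffices to prove that $\alpha_2$ is semiample. We now follow Fukuda's two cases.

*The dominant case.* Suppose there is a Mori fibre space $\phi:Y_2\to V$ with $\alpha_2=\phi^*\alpha_V$. Then $P_2$ is positive on the contracted curves, so one of its components dominates $V$. By (4.2), $\alpha_V$ becomes semiample on the strict transform of that component in a log resolution. By Lemma 2.3(3), $\alpha_V$ is semiample.

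*The vertical case.* Otherwise $D_2+t\alpha_2$ is nef. By Theorem 3.1(2), $D_2+(t+1)\alpha_2$ is semiample. Let $\phi:Y_2\to V$ be its contraction.

The nef classes $D_2+t\alpha_2$ and $\alpha_2$ both vanish on contracted curves, and hence so does $P_2$. Lemma 3.6 gives $\alpha_2=\phi^*\alpha_V$ and $mP_2=\phi^*A$, for some $m>0$ and an effective Cartier divisor $A$. It follows that
$$\alpha_V=\kappa+cA,\qquad\kappa\text{ Kähler},\quad c>0 .$$
By Lemma 2.5, it remains to prove that $\alpha_V|_{kA}$ is semiample for each $k$.

*Step 3: thickening.* Take a high common log resolution $r:M\to Y_2$ and put $q=\phi r$. By (4.1), $\Delta_M=\Gamma_{2,M}+r^*P_2$. Hence $(\Delta_M,\beta)$ defines a generalized pair on $Y_2$, and $q(N_M)=\operatorname{Supp}A$.

For $0\le s\le k$ put
$$\Delta_s=\Delta_M+sq^*A,\qquad J_s=q_*\mathcal O_M(-\lfloor\Delta_s\rfloor)\subset\mathcal O_V,$$
and let $V_s$ be the subspace defined by $J_s$. Using Remark 3.3 again, we may assume that $\beta$ is Kähler on $M$ and that $\lfloor\Delta_s\rfloor$ increases by one prime divisor at a time.

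By Lemma 3.5, $N_M\to V_0$ is a contraction. So $\alpha_V|_{V_0}$ is semiample, by (4.2) and Lemma 2.3(2). Since $J_k=J_0\cdot\mathcal O_V(-kA)$, every $V_s$ has support $\operatorname{Supp}A$, and $kA\subset V_k$.

Suppose that $\lfloor\Delta_s\rfloor$ gains the component $S$ at time $s$. Write $s-$ for a slightly smaller time. Assume that $\alpha_V|_{V_{s-}}$ is semiample, with contraction $g$. In $H(M)$ we have
$$-\lfloor\Delta_s\rfloor=K_M+\{\Delta_s\}+\Bigl(\beta+\frac sc\,q^*\kappa\Bigr)-\Bigl(1+\frac sc\Bigr)q^*\alpha_V .$$
Lemma 3.4 gives $R^1q_*\mathcal O_M(-\lfloor\Delta_s\rfloor)=0$. Therefore
$$J_{s-}/J_s=q_*L,\qquad L=\mathcal O_S(S-\lfloor\Delta_s\rfloor).$$

The manifold $S$ maps to $V_{s-}$ and is not a component of $\{\Delta_s\}$. By adjunction, Lemma 3.4 applies to $L$ and the map $gq|_S$. Hence $R^1g_*(q_*L)\subset R^1(gq)_*L=0$. By Lemma 2.4, $\alpha_V|_{V_s}$ is semiample. After finitely many jumps we reach $V_k$, which contains $kA$. ∎

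## 5. Log canonical centres

In this section $X$ carries a glc pair, with log resolution $\pi:Y\to X$ and adjoint class $\delta$. Fix $x\in X$. For a stratum $T$ and a point $y\in T\cap\pi^{-1}(x)$, put
$$\mathfrak p(T,y)=\ker(\mathcal O_{X,x}\to\mathcal O_{T,y}).$$
This ideal depends only on the connected component of $T\cap\pi^{-1}(x)$ that contains $y$. By Stein factorization, these finitely many primes are exactly the ideals of the branches at $x$ of the centres.

We use Izumi's inequality [Iz]. If a morphism of reduced irreducible germs $(Y,y)\to(X,x)$ has generic rank $\dim X$, then there are constants $a,b$ with $\operatorname{ord}_y(\pi^*f)\le a\operatorname{ord}_x(f)+b$ for all $f\in\mathcal O_{X,x}$.

**Lemma 5.1.** *Let $S$ be a component of $\Delta^{=1}$ and $F$ a connected component of $S\cap\pi^{-1}(x)$. Then every $\mathfrak p(T',y')$ is contained in some $\mathfrak p(T,y)$ with $T\subset S$ and $y\in F$.*

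*Proof.* Suppose not. By prime avoidance, there is $g\in\mathfrak p(T',y')$ that lies in none of the latter ideals. We work with germs along $\pi^{-1}(x)$, and now write $S$ for the germ of $S$ along $F$.

Put $\Theta=\Delta+\varepsilon\pi^*\operatorname{div}g$ with $\varepsilon>0$ small. Then $(S,(\Theta-S)|_S)$ is sub-lc, whereas $(Y,\Theta)$ is not sub-lc at $y'$. After a crepant pull-back we may assume that $\Theta$ is snc and has these properties:

- $S$ has coefficient $1$, and every component meeting $S$ has coefficient at most $1$;
- some component $E$ meeting $\pi^{-1}(x)$ has coefficient greater than $1$;
- the negative part of $\Theta$ is exceptional, and $-(K_Y+\Theta)$ is $\pi$-nef.

Choose a $\pi$-ample line bundle $H$ generated by finitely many sections. Let $s_1,\dots,s_l$ be their restrictions to $S$, with $s_1\ne0$.

*Claim. For every $m\ge0$, the $s_i$ extend to meromorphic sections $\sigma_i$ of $H$ with $\operatorname{ord}_E\sigma_i\ge m$, whose poles lie on $\pi$-exceptional divisors other than $S$.*

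The case $m=0$ is clear. Suppose we have the $\sigma_i$ for $m$. Take a log resolution $\mu:Y'\to Y$ of $\Theta$ and of the fractional ideal that the $\sigma_i$ generate. Write $\mu^*H=L+G$, where the $\sigma_i$ generate $L$. The negative part of $G$ is exceptional over $X$, and $\operatorname{mult}_EG\ge m$.

Let $S'$ be the strict transform of $S$. Since the $s_i$ generate $H|_S$, the divisor $G$ does not contain $S'$, and $G|_{S'}=0$.

Choose a rational $\eta\in(0,1)$ with $\operatorname{mult}_E\Theta>1+\eta m$. Lower each nonzero coefficient of $\Theta-S$ slightly, to a rational number of the same sign. We obtain a divisor $\Theta'$ such that:

- $\operatorname{mult}_E\Theta'>1+\eta m$;
- $\eta H-K_Y-\Theta'$ is $\pi$-ample;
- $(S,(\Theta'-S)|_S)$ is sub-klt.

Write $K_{Y'}+\Theta''=\mu^*(K_Y+\Theta')$ and put $\Xi=\Theta''-S'+(1-\eta)G$. Then
$$\mu^*H-\lfloor\Xi\rfloor-S'=K_{Y'}+\{\Xi\}+\mu^*(\eta H-K_Y-\Theta')+(1-\eta)L .$$
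The sum of the last two terms is nef and big over $X$. By relative Kawamata–Viehweg vanishing, sections of $\mu^*H-\lfloor\Xi\rfloor$ extend from $S'$ to $Y'$.

The sub-klt condition and $G|_{S'}=0$ give $\lfloor\Xi\rfloor|_{S'}\le0$. So the $s_i$ extend. The negative part of $\Xi$ is exceptional, and $\operatorname{mult}_E\Xi>m+1$. This proves the claim.

Now fix a nonzero germ $\tau$ of $(\pi_*H)^\vee$. It is a meromorphic section of $H^{-1}$ with only exceptional poles. Let $\sigma_1^{(m)}$ be the extension of $s_1$ given by the claim. By normality, $\tau\sigma_1^{(m)}=\pi^*f_m$ for some $f_m\in\mathcal O_{X,x}$.

At a point $y\in S\cap\pi^{-1}(x)$, let $z$ be an equation of $S$, and put $e=\operatorname{ord}_S\tau$. The function $z^{-e}\pi^*f_m$ is holomorphic at $y$. Its restriction to $S$ is nonzero and independent of $m$. Hence $\operatorname{ord}_xf_m\le\operatorname{ord}_y\pi^*f_m$ is bounded.

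At a point of $E\cap\pi^{-1}(x)$, however, the order of $\pi^*f_m$ tends to infinity. This contradicts Izumi's inequality. ∎

**Proposition 5.2.** *Among the branches at $x$ of all centres there is a smallest one, $Z_x$. For $S$ and $F$ as in Lemma 5.1, its ideal equals $\mathfrak p(T,y)$ for some $T\subset S$ and $y\in F$.*

*Proof.* We may assume $x\in\operatorname{Nklt}(X)$. Choose a stratum $T_0$ of minimal dimension among those meeting $\pi^{-1}(x)$. Let $F_0$ be a connected component of $T_0\cap\pi^{-1}(x)$. Every component of $\Delta^{=1}$ that meets $F_0$ contains $T_0$.

Blow up $T_0$, and consider the exceptional divisor along the preimage of $F_0$. (If $T_0$ is a divisor, use $T_0$ itself.) There, every stratum inside this divisor is a projective bundle over $T_0$. So all these strata give the same prime $\mathfrak p(T_0,y)$, where $y\in F_0$. By Lemma 5.1 this prime contains all the others. The second assertion follows by applying Lemma 5.1 to this prime. ∎

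For a centre $W$, let $\partial W$ be the union of the centres properly contained in $W$. Proposition 5.2 has two immediate consequences.

- There is a smallest centre through $x$, and its only branch at $x$ is $Z_x$.
- A point $x\in W$ lies in $\partial W$ exactly when $\dim Z_x<\dim W$.

**Proposition 5.3.** *For every centre $W$ there are a finite surjection $\rho:W'\to W$ from a normal variety and a glc pair on $W'$ with adjoint class $\rho^*\delta$. The centres of $W'$ map onto centres of $X$, and $\operatorname{Nklt}(W')=\rho^{-1}(\partial W)$ as sets.*

*Proof.* For $W=X$ take $W'=X$. Otherwise let $X'\to X$ be the gdlt modification of Theorem 3.1(4). Choose an lc centre $T\subset X'$ that is minimal among those mapping onto $W$.

The underlying ordinary pair on $X'$ is dlt, so its strata are normal (cf. [Ko, Theorem 4.16]). Repeated divisorial adjunction gives a glc pair on $T$ whose adjoint class is the pull-back of $\delta$. Its boundary is effective, since it is at least the ordinary different. Its lc centres are the lc centres of $X'$ properly contained in $T$.

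Let $T\to W'\xrightarrow{\rho}W$ be the Stein factorization. By minimality, no lc centre of $T$ dominates $W'$. Theorem 3.2 gives a glc pair on $W'$ whose lc centres are the images of those of $T$. They map onto centres contained in $\partial W$.

Conversely, let $w\in W'$ with $x=\rho(w)\in\partial W$. On a log resolution of $X'$, let $S$ be the divisor obtained by blowing up the general point of $T$. If $T$ is a divisor, let $S$ be its strict transform. Then $S$ has coefficient one, and $S\to T$ has connected fibres. So the fibre $F$ of $S\to W'$ over $w$ is a connected component of the fibre of $S$ over $x$.

By Proposition 5.2, some stratum inside $S$ meets $F$ and has image in $X$ of dimension $\dim Z_x<\dim W$. Its image in $X'$ is therefore an lc centre of $T$. The image of that centre in $W'$ contains $w$. ∎

## 6. Gluing, and proofs of Theorems A and B

For a reduced space $V$, let $\widehat V$ denote its weak normalization. It has the same topological space, and its holomorphic functions are the continuous functions that are holomorphic on $V_{\rm reg}$. This construction is functorial. The space $V$ is *weakly normal* if $\widehat V=V$. Reduced snc divisors are weakly normal.

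**Proposition 6.1.** *Let $V$ be a reduced Kähler space and $\alpha\in H(V)$. Let $\mathcal C$ be a finite set of subvarieties covering $V$. For $W\in\mathcal C$, let $\partial W$ be the union of the members properly contained in $W$. Assume:*

*(a) Among the members through any point $x$ there is a smallest one, and it has only one branch at $x$.*

*(b) Each $W\in\mathcal C$ has a finite cover $\rho:W'\to W$ by a normal variety on which $\rho^*\alpha$ is semiample. Moreover, $\rho^*\alpha$ is the adjoint class of a glc pair with big nef part and with non-klt locus $\rho^{-1}(\partial W)$.*

*Then $\alpha$ is semiample on $\widehat V$.*

*Proof. Step 1: a single member.* Let $\overline W\to W$ be the normalization, and let $D\subset\overline W$ be the reduced preimage of $\partial W$. Let $f$ be any morphism from $\overline W$ such that $\alpha|_{\overline W}$ is a pull-back under $f$. We claim that
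$$f_*\mathcal O_{\overline W}\to f_*\mathcal O_{\widehat D}\quad\text{is surjective.} \tag{6.1}$$

A local section $u$ of the right side pulls back to a holomorphic function on the snc divisor $\Delta^{=1}$ in a log resolution of $W'$. By Lemma 3.5 it extends, locally over the target of $f$, to a function $u'$ on $W'$. Take the trace of $u'$ under $W'\to\overline W$, divided by the degree. Its value at each point is a weighted average of the values of $u'$ on the fibre. By (b) it equals $u$ on $D$. This proves (6.1).

Taking $f=\mathrm{id}$ shows that $D$ is weakly normal.

By Lemma 2.3(3), $\alpha|_{\overline W}$ is semiample. Now let $f:\overline W\to Z$ be its contraction, with Kähler class $\gamma$. Put $\Sigma=f(D)$, with its reduced structure. By (6.1), the map $D\to\Sigma$ is a contraction.

*Step 2: gluing the maps.* We add the members one at a time, in order of dimension. Let $V_0$ be the union of the members preceding $W$, and put $V_1=V_0\cup W$. Assume that $\alpha$ is semiample on $\widehat V_0$, with contraction $\widehat V_0\to Z_0$ and Kähler class $\gamma_0$.

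By (a), $W\cap V_0=\partial W$, and $\overline W\setminus D\to W\setminus\partial W$ is bijective. Therefore $\widehat V_1$ is the pushout $\overline W\sqcup_D\widehat V_0$.

By Lemma 2.3(2), the map $D\to Z_0$ factors through a morphism $j:\Sigma\to Z_0$, and $j^*\gamma_0=\gamma|_\Sigma$. This class is Kähler, so $j$ is finite.

The pushout $Z_1=Z\sqcup_\Sigma Z_0$ is a complex space. Indeed, by Cartan's theorem on proper equivalence relations [Ca], it suffices that invariant holomorphic functions separate its points locally. The pull-backs of local coordinates of $Z_0$ extend from $\Sigma$ to $Z$, and they separate the points of $Z_0$. Functions on $Z$ that vanish on $\Sigma$ separate the remaining points, from each other and from $Z_0$. We thus obtain a morphism $g:\widehat V_1\to Z_1$.

*Step 3: gluing the classes.* Both pushouts give short exact Mayer–Vietoris sequences for $\mathcal O$ and for $\mathbb R$, and hence for $\mathcal P$. We obtain a commutative diagram with exact rows:
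$$\begin{array}{ccccccc}
H^0(\Sigma,\mathcal P)&\to&H(Z_1)&\to&H(Z)\oplus H(Z_0)&\to&H(\Sigma)\\
\downarrow&&\downarrow&&\downarrow&&\downarrow\\
H^0(D,\mathcal P)&\to&H(\widehat V_1)&\to&H(\overline W)\oplus H(\widehat V_0)&\to&H(D).
\end{array}$$
The first vertical arrow is bijective by Lemma 2.3(1).

The pair $(\gamma,\gamma_0)$ lifts to a class $\gamma_1\in H(Z_1)$. The difference $\alpha-g^*\gamma_1$ comes from $H^0(D,\mathcal P)$. So we can change the lift to make $\alpha=g^*\gamma_1$.

Finally, $\gamma_1$ is Kähler by Corollary 2.2(1), applied to the finite surjection $Z\sqcup Z_0\to Z_1$. ∎

**Proof of Theorem A.** We use induction on $\dim X$. Let $\delta$ be the adjoint class and put $\omega=\alpha-\delta$. Adding $\omega$ to the nef part gives a glc pair with big nef part, adjoint class $\alpha$, and the same centres.

Let $N=\operatorname{Nklt}(X)$. Lemma 3.5 with $f=\mathrm{id}$ gives $\mathcal O_N=\pi_*\mathcal O_{\Delta^{=1}}$. Hence $N$ is reduced and weakly normal.

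Let $\mathcal C$ be the set of lc centres. Condition (a) of Proposition 6.1 follows from Proposition 5.2. For $W\in\mathcal C$, take $\rho:W'\to W$ from Proposition 5.3, applied to the original pair. The class $\rho^*\omega$ is nef and log big on $W'$. So $\rho^*\alpha$ is semiample by induction. Adding $\rho^*\omega$ to the nef part on $W'$ gives condition (b).

Thus $\alpha|_N$ is semiample. By Theorem C, so is $\alpha$. ∎

**Proof of Theorem B.** Recall that $X$ is reduced, pure-dimensional and $S_2$, with only normal crossings in codimension one. In particular it is weakly normal.

The normalization $\nu:\overline X\to X$ carries an lc pair with adjoint class $\nu^*(K_X+B)$, whose boundary contains the conductor $\overline D$. The normalization $D^n$ of $\overline D$ is lc with respect to the different. The gluing involution $\tau$ of $D^n$ preserves the different [Ko, Proposition 5.12]; this is a residue computation, valid also in the analytic setting.

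Let $\mathcal C$ be the set of images of the centres of $\overline X$. By definition, these are the components and the lc centres of $(X,B)$. We claim that, for $x\in X$, the germ $\nu(Z_{\bar x})$ does not depend on $\bar x\in\nu^{-1}(x)$.

First let $y\in D^n$ lie over $\bar x$. On a log resolution, the strict transform of $\overline D$ is a log resolution of $D^n$. So the branches at $y$ of centres of $D^n$ map onto branches at $\bar x$ of centres of $\overline X$. By Proposition 5.2, one of them maps onto $Z_{\bar x}$. Hence the smallest one, $Z_y$, maps onto $Z_{\bar x}$.

The points over $x$ correspond to the branches of $X$ at $x$. Suppose the branches corresponding to $\bar x_1\ne\bar x_2$ meet in codimension one. Then there are points $y_i\in D^n$ over $\bar x_i$ with $\tau(y_1)=y_2$. Since $\tau(Z_{y_1})=Z_{y_2}$, we get $\nu(Z_{\bar x_1})=\nu(Z_{\bar x_2})$. An $S_2$ germ is connected in codimension one by Hartshorne's connectedness theorem, so the claim follows.

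The common germ is the smallest branch at $x$ of any member of $\mathcal C$. This gives condition (a).

Now let $W=\nu(W_1)$, where $W_1$ is a centre of $\overline X$, and let $\bar x\in W_1$. Each of the conditions $\bar x\in\partial W_1$ and $\nu(\bar x)\in\partial W$ is equivalent to $\dim Z_{\bar x}<\dim W$. So Proposition 5.3 for $W_1$, together with Theorem A, gives condition (b) as in the previous proof. Proposition 6.1 with $V=X$ completes the proof. ∎

## 7. The contraction theorem

**Proof of Corollary D.** (1) Let $\mathcal S$ be the set of rational curves $C$ with $0<-\delta\cdot C\le2n$, and let $\omega$ be a Kähler class. The curves in $\mathcal S$ that are $(\delta+\omega)$-negative have $\omega$-volume less than $2n$. So they have only finitely many classes, by compactness of cycles of bounded volume [Fj2].

We claim that such a curve exists whenever $\delta+\omega$ is not nef. In that case its pull-back $\delta'+\omega'$ to a gdlt modification $X'$ of some component of the normalization is not nef. So it is negative on an extremal ray $R$ of $\overline{NA}(X')$.

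Let $P$ be the reduced boundary of $X'$. For small $\varepsilon>0$, the class $\delta'-\varepsilon P$ is adjoint to a gklt pair and is negative on $R$. Thus $R$ is spanned by a rational curve $C_\varepsilon$ with $-(\delta'-\varepsilon P)\cdot C_\varepsilon\le2n$. These curves have bounded volume, so one class occurs for a sequence $\varepsilon\to0$. The image in $X$ of a corresponding curve proves the claim.

By convex duality, a class that is positive on $\overline{NA}(X)_{\delta\ge0}\setminus\{0\}$ has the form $\lambda\delta+\omega$, with $\lambda\ge0$ and $\omega$ Kähler. If it is also nonnegative on $\mathcal S$, it is nef by the claim. Hence $\overline{NA}(X)$ is the closed cone generated by $\overline{NA}(X)_{\delta\ge0}$ and $\mathcal S$. For every Kähler class $\omega$ we therefore have
$$\overline{NA}(X)=\overline{NA}(X)_{\delta+\omega\ge0}+\sum_{\rm finite}\mathbb R_{\ge0}[C_j],\qquad C_j\in\mathcal S. \tag{7.1}$$
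So every $\delta$-negative extremal ray is spanned by a curve in $\mathcal S$. This proves (1).

(2) Choose $\omega$ so that $\delta+\omega$ is negative on $F\setminus\{0\}$. By (7.1), $F=\theta^\perp\cap\overline{NA}(X)$ for some nef class $\theta$. For $m\gg0$ the class $m\theta-\delta$ is Kähler. Apply Theorem A or B to $m\theta$. The class $-\delta$ is Kähler on the fibres of the resulting contraction, which gives the last assertion.

(3) By [F4, Theorem 1.7], the flip exists for every small projective bimeromorphic morphism $f:X\to Z$ of normal complex varieties such that $(X,B)$ is lc and $-(K_X+B)$ is $f$-ample. The flip is lc and projective over the Kähler space $Z$, and hence is Kähler. ∎

**Example 7.1.** In Theorem A, "log big" cannot be weakened to "big", even when the expected map exists. The following is a variant of Zariski's example.

Blow up twelve distinct smooth points of a nodal plane cubic. Let $C$ be the strict transform of the cubic and $H$ the pull-back of a line. Then $(X,C)$ is lc, $K_X+C\sim0$ and $C^2=-3$. The divisor $L=H+C$ is nef and big, and $C$ is its only curve of degree zero. By Grauert's theorem, $C$ can be contracted.

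Choose the points so that $L|_C\in\operatorname{Pic}^0(C)=\mathbb C^*$ has absolute value different from one. The kernel of $\operatorname{Pic}(C)\to H(C)$ consists of the unitary flat bundles, so $c_1(L)|_C\neq0$ in $H(C)$. If $c_1(L)$ were semiample, its contraction would send $C$ to a point, and this restriction would vanish. So $c_1(L)$ is not semiample.
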